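# Walks with loops: short proofs of the Cai–Readdy theorems on q-Stirling numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Readdy expanded the $q$-Stirling numbers of the second kind in powers of $q$ and $1+q$, as a sum over allowable restricted growth words. We prove this by counting the walks in one graph in two ways. The loops of that graph then give short proofs of their companion theorems: the expansion of the first kind, bijective orthogonality, the Boolean decompositions, the acyclic matchings and the integer homology.

## 1. The theorem and earlier proofs

Put $[j]=1+q+\dots+q^{j-1}$, with $[0]=0$. Carlitz's $q$-Stirling numbers of the second kind are defined by

$$S_q[n,k]=S_q[n-1,k-1]+[k]\,S_q[n-1,k]\qquad(n,k\ge1),\tag{1}$$

with $S_q[n,0]=\delta_{n,0}$ and $S_q[0,k]=\delta_{0,k}$.

For a word $w=w_1\cdots w_n$ of positive integers, let $m_i=\max(0,w_1,\dots,w_i)$. The word is a *restricted growth word* (RG-word) if $w_i\le m_{i-1}+1$ for all $i$. The letter $w_i$ is then a *repeat* of an earlier letter exactly when $w_i\le m_{i-1}$. An RG-word is *allowable* if all its repeats are odd. Let $\mathcal A(n,k)$ be the set of allowable words of length $n$ with maximum $k$, and put

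$$A(w)=\sum_{i:\,w_i\le m_{i-1}}(w_i-1),\qquad B(w)=\#\{i:w_i<m_{i-1}\}.$$

**Theorem 1** (Cai–Readdy [CR, Theorem 3.2]). *For all $n,k\ge0$,*

$$S_q[n,k]=\sum_{w\in\mathcal A(n,k)}q^{A(w)}(1+q)^{B(w)}.$$

*In particular, $S_{-1}[n,k]$ counts the weakly increasing words in $\mathcal A(n,k)$.*

### Earlier work

The simplest earlier proofs I know are the two contained in [CR]. One is an induction on $n$ and $k$ that splits by the parity of $k$ and by the last letter, giving five restricted sums. The other first proves the formula for $S_q[n,k]$ over all RG-words, and then decomposes a poset of those words into Boolean intervals [CR, Lemma 2.3 and Theorem 5.1].

Cai, Ehrenborg and Readdy [CER] later proved other $q$-Stirling identities by factoring an RG-word at the first occurrences of its letters. The walks below are the transfer-matrix form [St, §4.7] of that factorization. The lists of cells used below are essentially the 0–1 tableaux with which de Médicis and Leroux [ML] proved $q$-orthogonality bijectively. Non-bijective orthogonality is a standard symmetric function identity; see [SS, §2].

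### What is new

The theorems are Cai and Readdy's, as is the idea of pairing consecutive terms of $[j]$. The contribution here is the following simplification of the proofs.

| Result in [CR] | Proof there | Proof here |
|---|---|---|
| Main expansion (3.2) | Induction with parity cases, or a poset decomposition | One double count, with no parity cases and no poset |
| First kind (7.4) | A second induction with parity cases | Expanding one product |
| Bijective orthogonality (9.4) | Two maps with two branches each, and separate checks of ranges and weights | Changing one symbol of a word |
| Generating polynomials (9.3) | Two inductions | The same product and the same change of symbol |
| Acyclic matchings (4.3, 8.3) | Two lexicographic lemmas, one with a case analysis of rook moves | One monotonicity argument |
| Decompositions and homology (5.1, 6.3, 8.4, 8.7) | Separate treatments of the two posets | One observation covering both |

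The fourth row also supplies a signed combinatorial proof of [CR, Theorem 9.3]. A combinatorial proof was requested in [CR, §10].

No result of [CR] is assumed. Theorem 1 is proved from the definitions alone, and its proof is complete in Section 2.

## 2. Proof of the main theorem

Let $G$ be the directed graph on $0,1,2,\dots$ with these edges leaving each vertex $j$:

- an *advance* to $j+1$, with label $j+1$ and weight $1$;
- for each odd $a$ with $1\le a\le j$, a *loop* with label $a$ and weight

$$\omega(j,a)=\begin{cases}q^{a-1}t,&a<j,\\ q^{a-1},&a=j.\end{cases}$$

All walks start at $0$. The weight of a walk is the product of its edge weights. Let $S_{q,t}[n,k]$ be the total weight of the $n$-step walks ending at $k$.

**Proof of Theorem 1.** After a prefix with maximum $j$, an allowable word may continue with $j+1$ or with an odd letter at most $j$. These are exactly the labels of the edges leaving $j$, and each edge leads to the new maximum. So the walks spell the allowable words, once each, and

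$$S_{q,t}[n,k]=\sum_{w\in\mathcal A(n,k)}q^{A(w)}t^{B(w)}.\tag{2}$$

For $t=1+q$, the loops at $j$ have total weight $(1+q)+(q^2+q^3)+\cdots=[j]$, the sum stopping at $q^{j-1}$. Sorting walks by their last step is therefore recurrence (1). The boundary values agree because $0$ has no loop. Hence $S_{q,1+q}[n,k]=S_q[n,k]$.

For the statement at $q=-1$, note that $A(w)$ is even, and that $B(w)=0$ exactly when $w$ is weakly increasing. ∎

For example, the four-step walks to $2$ spell $1112$, $1121$ and $1211$. Thus $S_q[4,2]=1+(1+q)+(1+q)^2$.

## 3. The first kind and orthogonality

In this section $q$ and $t$ are independent. By (2), $S_{q,t}[n,k]$ is the $(q,t)$-Stirling number of [CR]. Let $x_j$ be the total weight of the loops at $j$, denoted $[j]_{q,t}$ in [CR]. Put

$$(z)_n=(z-x_0)(z-x_1)\cdots(z-x_{n-1}).$$

The *staircase of length $n$* has columns $0,1,\dots,n-1$, numbered from right to left and aligned at the top. Column $j$ consists of the cells $(j,1),\dots,(j,j)$, from bottom to top, so column $0$ has no cells. A *placement* has at most one rook in each column. It is *allowable* if $a$ is odd for every rook $(j,a)$, and its weight is then the product of the $\omega(j,a)$.

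In the language of [CR], the cells with $a$ odd are the shaded squares and those with $a=j$ form the first row. In the weight, $q$ counts the squares below the rooks and $t$ counts the rooks outside the first row.

Let $s_{q,t}[n,k]$ be $(-1)^{n-k}$ times the total weight of the allowable placements of $n-k$ rooks on this board. Such placements have $k$ empty columns. The unsigned $q$-Stirling numbers of the first kind are defined by

$$c_q[n,k]=c_q[n-1,k-1]+[n-1]\,c_q[n-1,k],$$

with the same boundary values as (1). Equivalently, $\sum_k c_q[n,k]z^k=\prod_{j=0}^{n-1}(z+[j])$.

**Theorem 2** ([CR, Theorems 7.4, 9.3 and 9.4]).

*(a) $(z)_n=\sum_k s_{q,t}[n,k]z^k$. Hence $c_q[n,k]$ is the total weight, at $t=1+q$, of the allowable placements of $n-k$ rooks.*

*(b) $\sum_k s_{q,t}[n,k]\,S_{q,t}[k,m]=\delta_{n,m}$.*

*(c) $\sum_k S_{q,t}[n,k]\,s_{q,t}[k,m]=\delta_{n,m}$.*

*(d) $\sum_k S_{q,t}[n,k]\,(z)_k=z^n$.*

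*Parts (b)–(d) hold by explicit sign-reversing involutions.*

**Proof.** (a) In the factor $z-x_j$, choose $z$ to leave column $j$ empty, or choose $-\omega(j,a)$ to put a rook at $(j,a)$.

For the other parts we encode a placement $T$ and a walk $W$ together as a *code*: a word of length $n$ in symbols $U$, $L_a$, $R_a$, with $a$ odd. Each $L_a$ or $R_a$ will have a *level* $j$, and a code is *valid* if always $a\le j$. The symbols $U$, $L_a$, $R_a$ have weights $1$, $\omega(j,a)$, $-\omega(j,a)$. A walk is written with $U$ for an advance and $L_a$ for a loop labelled $a$.

(b) The sum runs over pairs $(T,W)$ in which $W$ ends at $m$ and has one step for each empty column of $T$. Go through the columns $0,\dots,n-1$. Write $R_a$ for a rook $(j,a)$, and write the next step of $W$ for an empty column.

The column of a rook is the number of symbols before it. The vertex of a loop is the number of $U$'s before it. Take these as the levels. The pairs then correspond bijectively, with their signed weights, to the valid codes with $m$ symbols $U$: the $R$'s give $T$, and deleting them leaves $W$.

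**Switch $L_a\leftrightarrow R_a$ at the first symbol other than $U$.** Only $U$'s precede it, so its level is unchanged. No symbol moves and no $U$ is altered, so all other levels are unchanged too. This involution negates the weight and cancels every code except $U^n$, which occurs exactly when $m=n$.

(c) Now $W$ has $n$ steps, and $T$ has one column $j$ for each advance $j\to j+1$ of $W$, with $m$ columns empty. Write down $W$, replacing that advance by $R_a$ whenever $T$ has a rook $(j,a)$.

Take the level of a symbol to be the number of $U$'s and $R$'s before it. Again the pairs correspond to the valid codes with $m$ symbols $U$: the $R$'s and their levels give $T$, and replacing them by $U$'s gives $W$.

**Switch $L_a\leftrightarrow R_a$ at the last symbol other than $U$.** Levels depend only on earlier symbols, and only $U$'s follow, so no level changes. Again every code cancels except $U^n$.

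(d) In (c), allow all $m$ and give $U$ the weight $z$. By (a), the total weight is the left side of (d). The involution leaves only $U^n$, of weight $z^n$. ∎

These switches transfer an extreme cell between the placement and the word, as the maps in [CR] do. The encoding removes the need to check branches and board sizes.

## 4. The two Stirling posets

We now allow even repeats and rooks in any cell. Cai and Readdy define two posets by their covers.

- $\Pi(n,k)$, for $1\le k\le n$, consists of the RG-words of length $n$ with maximum $k$. A cover raises one letter by $1$.
- $\Gamma(n,r)$, for $0\le r<n$, consists of the placements of $r$ rooks on the staircase of length $n$. A cover moves a rook up, $(j,a)\to(j,a+1)$, or left into an empty column, $(j,a)\to(j+1,a+1)$.

The *cells* of a word are the pairs $(j,a)=(m_{i-1},w_i)$ at its repeats. The cells of a placement are its rooks. In both cases we list them from left to right. The rank of an element is $\sum(a-1)$, summed over its cells. To *raise* or *lower* a cell is to change $a$ by $1$, and the parity of a cell is that of $a$.

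Cut $\{1,\dots,j\}$ into *tiles*: the dominoes $\{1,2\},\{3,4\},\dots$, followed by the singleton $\{j\}$ if $j$ is odd. These are the brackets of Section 2. Call a cell $(j,a)$ *free* if $a$ lies in a domino, and call an element *critical* if it has no free cell. The critical words are the weakly increasing allowable words. The critical placements have all rooks in shaded squares of the first row.

In these terms, the constructions of [CR] read the same for both posets.

- For allowable $u$, the element $\alpha(u)$ is obtained by raising all free cells.
- The *matching* moves the first free cell to the other half of its domino. In a word, this cell is the first letter that is smaller than its predecessor or equal to an even predecessor.
- The *boundary* is $\partial u=\sum_i(-1)^{i-1}u^{(i)}$, where $u^{(i)}$ is obtained by lowering the $i$th even cell.

**Theorem 3** ([CR, Theorems 4.3, 5.1, 6.3, 8.1, 8.3, 8.4 and 8.7]). *Let $P$ be $\Pi(n,k)$ or $\Gamma(n,r)$.*

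*(a) $P$ is the disjoint union of the intervals $[u,\alpha(u)]$ with $u$ allowable. If $u$ has weight $q^At^B$, then $u$ has rank $A$ and its interval is a Boolean algebra on $B$ elements.*

*(b) The matching is acyclic: directing matched covers up and all other covers down creates no directed cycle.*

*(c) We have $\partial^2=0$, and the homology of $(\mathbb ZP,\partial)$ is free, with the critical elements as a basis. Its Poincaré polynomial is*

$$\begin{bmatrix}n-1-\lfloor k/2\rfloor\\ \lfloor (k-1)/2\rfloor\end{bmatrix}_{q^2}\ \text{ for }\Pi(n,k),\qquad q^{r(r-1)}\begin{bmatrix}\lfloor n/2\rfloor\\ r\end{bmatrix}_{q^2}\ \text{ for }\Gamma(n,r).$$

**Proof.** Define the *shape* of a word to be $(m_1,\dots,m_n)$, and that of a placement to be its list of occupied columns. Going up a cover weakly increases every entry of the shape.

Once the shape is fixed, so are the first coordinates $j_i$ of the cells, while the second coordinates $a_i\in\{1,\dots,j_i\}$ can be chosen independently. Thus the elements of one shape form a *box* $\prod_i\{1,\dots,j_i\}$, in which the covers raise one coordinate by $1$. Cutting each factor into tiles cuts the box into *cubes*, that is, products of tiles.

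(a) Since shape is monotone, a chain between two elements of a box stays in that box. Each cube is therefore a Boolean interval of $P$. Its only allowable element is its bottom $u$, and its top is $\alpha(u)$. The rank of $u$ is $\sum(a_i-1)=A$, and the dimension of the cube is $\#\{i:a_i<j_i\}=B$.

(b) Matched covers stay inside cubes. Along a directed cycle the shape therefore never increases, so it is constant. Then no tile number $\lceil a_i/2\rceil$ ever increases, so the cycle lies in one cube. There the first free coordinate can only rise and the others can only fall. No cycle is possible.

(c) The map $\partial$ preserves the span of each cube. Identify an element of a $B$-dimensional cube with its set of even cells, which is an arbitrary subset of its $B$ free cells. Then $\partial$ is the boundary map of the augmented chain complex of a simplex with $B$ vertices, so $\partial^2=0$. For $B>0$ this complex is exact over $\mathbb Z$, since coning with the first vertex is a contracting homotopy. For $B=0$ it is one copy of $\mathbb Z$, generated by a critical element.

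It remains to count critical elements by rank. Their cells have the form $(2i+1,2i+1)$, and each contributes $2i$ to the rank. So a critical word is a multiset of $n-k$ numbers $i$ from $\{0,\dots,\lfloor(k-1)/2\rfloor\}$. A critical placement is a set of $r$ numbers $i$ from $\{0,\dots,\lfloor n/2\rfloor-1\}$. Apply, with $p=q^2$, the standard description of the Gaussian coefficient [St, Proposition 1.7.3]:

$$\sum_{0\le i_1\le\dots\le i_\ell\le d}p^{i_1+\dots+i_\ell}=\begin{bmatrix}\ell+d\\ d\end{bmatrix}_p=\begin{bmatrix}\ell+d\\ \ell\end{bmatrix}_p.$$

For words this gives the formula directly. For placements, first subtract $0,1,\dots,r-1$ from the chosen numbers in increasing order, which produces the factor $q^{r(r-1)}$. If $r>\lfloor n/2\rfloor$, both sides are zero. ∎

The argument in (b) uses the idea behind the patchwork theorem of discrete Morse theory [K, Chapter 11]. The splitting of the complex in (c) follows [CR, Remark 6.4].
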